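\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\mc}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Sa}{\mathsf{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}

\title[Azumaya loci of invariant quantum graph algebras]{Azumaya loci and simple modules of the invariant subalgebras of quantum graph algebras at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baseilhac, Faitg and Roche found the center and the PI-degree of the algebra $\Ll_{g,n}^{u_\e}$ of small quantum group invariants in a quantum graph algebra $\Ll_{g,n}^\e$ at an odd root of unity. This gives the dimension of its generic simple modules. We determine where that dimension is attained, in every Lie type and outside a few small surfaces. For all but finitely many $\e$, all simple modules over a local system attain it if and only if the peripheral holonomies are regular and the local system has no nontrivial unipotent automorphism. We also classify the simple modules over all local systems without such automorphisms, and prove that both algebras are maximal orders.
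\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a simply-connected complex simple group $G$, whose Lie algebra $\g$ has rank $m$ and dimension $d=2N+m$. Fix a root of unity $\e$ of odd order $l\geq 3$, prime to the order of the center of $G$, and prime to $3$ in type $G_2$.

We write $\Ll=\Ll_{g,n}^\e$ for the quantum graph algebra of a surface of genus $g$ with $n$ punctures and one boundary circle, where $2g+n\geq1$. We write $\Ll^u=\Ll_{g,n}^{u_\e}$ for its subalgebra of invariants under the small quantum group. Baseilhac, Faitg and Roche \cite[Th.\,1.2--1.4]{BFR} proved that both algebras are domains, finite over integrally closed centers which they describe. They also proved that for $2g+n\geq 2$ the PI-degree of $\Ll^u$ is
\[ p=l^{(g-1)d+(n+1)N}. \]
So the simple $\Ll^u$-modules have dimension $p$ over a dense open set of central characters, the Azumaya locus, which \cite{BFR} leaves undetermined.

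In this paper we characterize that locus, and we extend the dimension formula to non-generic modules. We also strengthen the integral closedness of the centers by showing that the algebras themselves are maximal orders, a question that \cite{BFR} reserves for later work.

The closest earlier results are the following. For the De Concini--Kac quantum group, Brown and Goodearl \cite{BG1} identified the Azumaya locus with the smooth locus of the center; see \cite{LTV} for other roots of unity. Ganev, Jordan and Safronov \cite{GJS} found the Azumaya locus of $\Ll_{g,0}^\e$. They also treated closed surfaces, on which see further \cite{Div}. For $\g=\mathfrak{sl}_2$, Karuo and Korinman \cite{KK} studied the Azumaya loci of skein algebras, and skein and stated skein algebras are known to be maximal orders \cite{Pa,LY}. The algebra $\Ll^u$ is larger than the skein algebra. Its center remembers a local system and not only its semisimplification, and this is why unipotent automorphisms appear below.

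\medskip
\noindent{\bf Statements and plan of the paper.}
Both algebras contain the central subalgebra $\Oo(X)$, where $X=G^{2g+n}$. For $\rho=(b_1,a_1,\dots,b_g,a_g,x_1,\dots,x_n)\in X$ put
\[ c_j=b_ja_j^{-1}b_j^{-1}a_j,\qquad x_0=c_1\cdots c_g\,x_1\cdots x_n, \]
and let $\g_\rho$ be the Lie algebra of the centralizer of $\rho$. A module lies \emph{over} $\rho$ if $\Oo(X)$ acts on it by evaluation at $\rho$. Let $\pi\colon G\to T/W$ be the adjoint quotient, and set
\begin{align*}
X_G&=\{(x,\tau)\in G\times T/W:\ \pi(x)=\tau^l\},\\
Y&=\{z=(\rho,\tau_0,\dots,\tau_n):\ (x_i,\tau_i)\in X_G\text{ for }0\leq i\leq n\}.
\end{align*}
By \cite{BFR}, the center of $\Ll^u$ is $\Oo(Y)$ when $2g+n\geq2$. Our first two results assume
\begin{equation}\label{H}
2g+n\geq 2,\qquad\text{and}\quad 2g+n\geq 3\ \text{ if }\g=\mathfrak{sl}_2.
\end{equation}
Some restriction is needed, since $\Ll^u$ is commutative for $(g,n)=(0,1)$, and for $(g,n)=(0,2)$ when $\g=\mathfrak{sl}_2$.

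\begin{teo}\label{thFully} {\rm (see \S\ref{secFully})} Assume \eqref{H}, and consider the following conditions on $\rho\in X$.
\begin{enumerate}
\item[(i)] Every simple $\Ll^u$-module over $\rho$ has dimension $p$.
\item[(ii)] The elements $x_0,\dots,x_n$ are regular, and $\g_\rho$ has no nonzero nilpotent element.
\end{enumerate}
Then {\rm(ii)} implies {\rm(i)}. There is an integer $l_0$, depending only on $\g$, such that {\rm(i)} and {\rm(ii)} are equivalent for $l\geq l_0$.
\end{teo}

The next results hold for every $l$. Let $U$ be the De Concini--Kac quantum group. The group $G$ acts on $\Ll^u$, so we may replace $\rho$ by a conjugate. After doing so, the simple $\Ll$-modules over $\rho$ are the tensor products
\[ S=H\otimes S_1\otimes\dots\otimes S_n, \]
where $H$ is fixed, of dimension $l^{gd}$, and $S_i$ is a simple $U$-module over a conjugate of $x_i$ (Prop.\,\ref{bigcell}). The quantum moment map makes $S$ a $U$-module over $x_0$. If $S_0$ is a simple $U$-module over $x_0$, then $\Ll^u$ acts on $\Hom_U(S_0,S)$.

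Call $z\in Y$ \emph{peripherally smooth} if $X_G$ is smooth at $(x_i,\tau_i)$ for $0\leq i\leq n$. Lemma \ref{singXG} expresses this by an explicit condition on roots. At such a point, $z$ determines $S_0,\dots,S_n$.

\begin{teo}\label{thAz} {\rm (see \S\ref{secLocal}--\ref{secNec})} Assume \eqref{H}. For $z\in Y$ the following are equivalent:
\begin{enumerate}
\item[(i)] $z$ is in the Azumaya locus of $\Ll^u$;
\item[(ii)] $z$ is peripherally smooth and $\dim\Hom_U(S_0,S)=p$;
\item[(iii)] $z$ is peripherally smooth and the $\Oo(Y)$-module $\Ll^u$ is Cohen--Macaulay at $z$.
\end{enumerate}
They hold at every smooth point of $Y$. If $\g_\rho$ has no nonzero nilpotent element, they are equivalent to smoothness, and also to peripheral smoothness.
\end{teo}

By analogy with \cite{BG1}, one might expect the Azumaya locus to be the smooth locus of $Y$. This is false. For $\mathfrak{sl}_2$ we exhibit singular points that are Azumaya exactly when a Verlinde number vanishes (Prop.\,\ref{verlinde}).

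\begin{teo}\label{thSimple} {\rm (see \S\ref{secSimple})} Suppose that $\g_\rho$ has no nonzero nilpotent element. After a suitable conjugation of $\rho$, the simple $\Ll^u$-modules over $\rho$ are the nonzero spaces
\[ \Hom_U(S_0,H\otimes S_1\otimes\dots\otimes S_n), \]
and these are pairwise non-isomorphic. If $g\geq2$, every tuple $(S_0,\dots,S_n)$ gives a nonzero space, of dimension $l^{(g-1)d}\prod_{i=0}^n\dim S_i$.
\end{teo}

The formula for $p$ is the case where all $S_i$ have dimension $l^N$.

\begin{teo}\label{thMax} {\rm (see \S\ref{secMax})} For all $\g$, $g$ and $n$, the algebras $\Ll$ and $\Ll^u$ are maximal orders. The $\Oo(X)$-module $\Ll^u$ is projective if and only if \eqref{H} fails.
\end{teo}

The proof of \cite[Cor.\,6.5]{BFR} asserts that $\Ll^u$ is free over $\Oo(X)$, which is therefore incorrect in general. That corollary concerns the centers and remains true.

Three points are left open. We have no explicit value of $l_0$ in rank at least $2$. We have no general closed formula for the dimension in Th.\,\ref{thAz}(ii) at singular points. For $\g=\mathfrak{sl}_2$ and $(g,n)=(1,0)$ we prove that smooth points are Azumaya, but do not determine the whole locus.

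Section \ref{secPrel} recalls what we need from \cite{BFR}. Section \ref{secGeom} treats the geometry of the centers, and Section \ref{secBig} the modules $S$. The theorems are proved in Sections \ref{secSimple}--\ref{secMax}.

\section{General preliminaries}\label{secPrel}

We follow the conventions of \cite{BFR}, except that the antipode is written $\Sa$. Sums in Sweedler's notation are implicit. We abbreviate ``regular semisimple'' to ``rss''.

\subsection{Quantum groups}
Let $U=U_\e^P$ be the simply-connected De Concini--Kac form, $\Gamma$ the restricted form, $\Oo$ the quantum function algebra and $u$ the small quantum group. The algebra $U$ is free of rank $l^d$ over the central Hopf subalgebra $\Zz_0(U)=\Oo(G^*)$. Write $U(\chi)$ for its fiber at $\chi\in G^*$. Then $U(1)=u$, and a tensor product of modules over $U(\chi)$ and $U(\chi')$ is a module over $U(\chi\chi')$.

The Hopf morphisms $\Phi^\pm\colon\Oo\to U(\mathfrak b_\mp)^{\rm cop}$ send $\Oo(G)$ into $\Zz_0(U)$. So each $\chi$ defines $\chi_\pm=\chi\circ\Phi^\pm\in B_\pm$. We have $\chi_-\in T$ if and only if $\chi$ kills all $E_\beta^l$, and $\chi_+\in T$ if and only if $\chi$ kills all $F_\beta^l$. The map $\sigma(\chi)=\chi_+\chi_-^{-1}$ is an \'etale covering of the big cell $G^0=B_+B_-$, and
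\begin{equation}\label{sigma}
\sigma(\chi\chi')=\chi'_+\,\sigma(\chi)\,(\chi'_-)^{-1}.
\end{equation}
In particular $\sigma(\chi)$ is conjugate to $\sigma(\chi\chi')\sigma(\chi')^{-1}$. A $U$-module \emph{over} $x\in G^0$ is a $U(\chi)$-module for a chosen $\chi\in\sigma^{-1}(x)$. We use the following theorem \cite{DKP,BG1}.
\begin{enumerate}
\item[(U)] The center of $U$ is $\Oo(G^*\times_GX_G)$, its PI-degree is $l^N$, and its Azumaya locus is the smooth locus. In particular, if $\sigma(\chi)$ is rss then $U(\chi)$ is semisimple, with simple modules of dimension $l^N$.
\end{enumerate}

\subsection{Graph algebras}
Let $\Ll(\rho)$ be the fiber of $\Ll$ at $\rho$. Facts (L1)--(L4) come from \cite[\S\S3, 5, 6]{BFR}.
\begin{enumerate}
\item[(L1)] $\Ll$ is a domain and a right $\Gamma$-module algebra, with action $y\cdot h$ and dual coaction $y\mapsto y_{[1]}\otimes y_{[2]}$. As an $\Oo(X)$-module with $\Gamma$-action it is $\Oo^{\otimes(2g+n)}$, which is free of rank $l^{(2g+n)d}$. The algebra $U$ acts on it through $u$. On $\Ll^u$ the action of $\Gamma$ factors through $U(\g)$, and integrates to an action of $G$ lifting conjugation on $X$.
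\item[(L2)] The map $\Phi(\varphi)=\Phi^+(\varphi_{(1)})\Phi^-(\Sa\varphi_{(2)})$ embeds $\Ll_{0,1}$ equivariantly in $U$, and restricts to $\sigma^*$ on $\Oo(G)$. Its image contains $K_{-2\varpi_i}$, $K_{-2\varpi_i}E_i$ and $K_{-2\varpi_i}F_iK_i$.
\item[(L3)] There is an equivariant algebra morphism $\mathfrak d\colon\Ll_{0,1}\to\Ll$ which restricts to $x_0^*$ on $\Oo(G)$. The quantum moment map $\mu=\mathfrak d\circ\Phi^{-1}$ satisfies
\begin{equation}\label{qmm}
y\,\mu(h)=\mu(h_{(1)})\,(y\cdot h_{(2)}).
\end{equation}
\item[(L4)] The center of $\Ll$ is $\Oo(Y')$, with $Y'=G^{2g}\times X_G^n$, and the PI-degree of $\Ll$ is $l^{gd+nN}$. For $2g+n\geq2$ the center of $\Ll^u$ is $\Oo(Y)$, the coordinates of $\tau_0$ being the images under $\mathfrak d$ of the quantum traces. The coordinates of all $\tau_i$ are $\Gamma$-invariant. The fiber products $Y'$ and $Y$ are normal varieties.
\item[(L5)] If $c_1\in G^0$, then $\Ll_{1,0}(b_1,a_1)$ is a matrix algebra \cite[Th.\,1.1]{GJS}.
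\end{enumerate}
In \cite{GJS} the group is adjoint. This makes no difference for (L5), since their fiber maps to ours and has the same dimension.

As $l$ is odd, the elements in (L2) generate $U$ over $\Zz_0(U)$. Comparing ranks gives
\begin{equation}\label{UL}
U=\Ll_{0,1}\otimes_{\Oo(G)}\Zz_0(U).
\end{equation}
So if $x_0=\sigma(\chi)$, then $\mu$ extends to a morphism from $U$ to the completion of $\Ll$ at $\rho$, and induces $U(\chi)\to\Ll(\rho)$. Identity \eqref{qmm} holds on generators, hence on all of $U$. Therefore $y\cdot h=\mu(\Sa h_{(1)})\,y\,\mu(h_{(2)})$, and the $u$-invariants form the centralizer of $\mu(U)$.

We say that $\rho$ is in \emph{general position} if $G^0$ contains all $a_j,b_j,c_j,x_i$ and all final segments of the product $c_1\cdots c_gx_1\cdots x_n$. Every conjugacy class meets $G^0$, so a general conjugate of any $\rho$ is in general position.

\subsection{Two quantum minors}\label{minors}
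Let $v$ be a lowest weight vector of the Weyl module of lowest weight $-\varpi_i$, and $v^*$ the dual weight vector. The matrix coefficient $\delta_i=v^*(?\,v)$ satisfies $\Phi(\delta_i)=K_{-2\varpi_i}$. We have $\delta_i\cdot F_i^{(j)}=v^*(F_i^{(j)}?\,v)$, which vanishes for $j\geq 2$. Put $\delta_i'=\delta_i\cdot F_i$. By equivariance, $\Phi(\delta_i')$ is a nonzero multiple of $F_iK_iK_{-2\varpi_i}$.

Since $v$ is a lowest weight vector, the powers of $\delta_i$ and $\delta_i'$ in $\Ll_{0,1}$ agree with their powers in $\Oo$ up to nonzero scalars. Their $l$-th powers are extremal coefficients for the lowest weight $-l\varpi_i$, so they come from $\Oo(G)$ by the Frobenius morphism. Thus $\delta_i^l$ and $\delta_i'^{\,l}$ are nonzero multiples of the corresponding classical coefficients $\Delta_i,\Delta_i'\in\Oo(G)$.

\section{Singularities of the centers}\label{secGeom}

We use the standard facts on regular and subregular elements in \cite{St}. In particular $\pi$ is smooth at regular elements, and the irregular elements have codimension $3$.

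\begin{lem}\label{singXG}
Let $(x,\tau)\in X_G$. Conjugate $x$ so that its Jordan decomposition is $x=t^lx_u$, with $t\in T$ representing $\tau$. Then $(x,\tau)$ is singular if and only if there is a root $\alpha$ with $\alpha(t)^l=1\neq\alpha(t)$ such that $x_u$ is not regular in the simple factor of $Z_G(t^l)$ containing $\alpha$.

Every singular point lies on a closed irreducible $G$-stable set $\Sigma$ of singular points with $\dim\Sigma=d-3$.
\end{lem}

\begin{proof}
By Luna's slice theorem and the exponential map, the germ of $X_G$ is the product of a smooth germ and of the germs of $\g_j\times_{\h_j/W_j}\h_j/W_j'$ at the components of $(\log x_u,0)$. Here the $\g_j$ are the simple factors of the Lie algebra of $Z_G(t^l)$, and $W_j'$ is generated by the reflections in the roots of $\g_j$ that are trivial on $t$. Such a factor is smooth if $W_j'=W_j$, or if the $j$-th component of $x_u$ is regular. So the point is smooth if no root is as in the statement.

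Given such a root $\alpha$, let $\Sigma$ be the closure of the set of points $(ht'^{\,l}h^{-1},[t'])$ with $h\in G$ and $t'\in t(\ker\alpha)^\circ$. For general $t'$, the only roots trivial on $t'^{\,l}$ are $\pm\alpha$. Hence $\dim\Sigma=(m-1)+(d-m-2)$. The local model at such a point is the quadric cone $\mathfrak{sl}_2\times_{\h/W}\h$ at its vertex, so $\Sigma$ consists of singular points.

Choose a Borel subgroup of $Z_G(t^l)$ for which $\alpha$ is simple, and let $N'$ be the unipotent radical of the minimal parabolic subgroup attached to $\alpha$. For general $t'$, all elements of $t'^{\,l}N'$ are conjugate to $t'^{\,l}$. Thus $\Sigma$ contains $t^lN'\times\{\tau\}$. The conjugates of $N'$ in $Z_G(t^l)$ cover all unipotent elements that are not regular in the factor containing $\alpha$. Hence $(x,\tau)\in\Sigma$.
\end{proof}

\begin{lem}\label{singY}
Let $2g+n\geq2$ and $z\in Y$.
\begin{enumerate}
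\item If $z$ is smooth, it is peripherally smooth.
\item If $z$ is peripherally smooth but singular, then $\g_\rho$ has a nonzero nilpotent element.
\item If $\g_\rho$ has a nonzero nilpotent element and all $x_i$ and $\tau_i$ are regular, then $z$ is singular.
\end{enumerate}
\end{lem}

\begin{proof}
For a class function $f$, let $\nabla f(x)\in\g^x$ be its gradient for the Killing form. The restriction of $f$ to $B_+$ factors through $T$. So for $x\in B_+$ with image $s\in T$, the element $\nabla f(x)$ lies in $\mathfrak b_+$, and it is nilpotent if and only if $f|_T$ is critical at $s$.

(1) The variety $Y$ is cut out of $X\times(T/W)^{n+1}$ by the $(n+1)m$ equations $\pi(x_i)=\tau_i^l$. It is smooth exactly where their differentials are independent. The $m$ equations of index $i$ are pulled back from those of $X_G$, whence the claim.

(2) Near $z$, the variety $Y$ is cut out of the smooth variety $Y'\times T/W$ by $\pi(x_0)=\tau_0^l$. So there is a nonzero linear combination $f$ of fundamental characters such that $f(x_0)$ is critical on $Y'$ and $f(\tau^l)$ is critical at $\tau_0$. Then $\xi=\nabla f(x_0)$ is nilpotent. It is nonzero because $(x_0,\tau_0)$ is a smooth point of $X_G$. Let the $a_j,b_j$ vary freely, and let $x_1,\dots,x_n$ vary in their conjugacy classes. By the usual computation \cite{Go}, $dx_0\,x_0^{-1}$ then sweeps out $\g_\rho^\perp$. Hence $\xi\in\g_\rho$.

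(3) Let $\xi\in\g_\rho$ be nilpotent and nonzero. As $x_i$ is regular, there is a linear combination $f_i$ of fundamental characters with $\nabla f_i(x_i)=\xi$. All entries of $\rho$ fix $\xi$, so $f_0(x_0)-\sum_{i\geq1}f_i(x_i)$ is critical at $\rho$. The map $T\to T/W$ is \'etale over $\tau_i$, so $f_i(\tau^l)$ is critical at $\tau_i$. The differentials of the equations are therefore dependent.
\end{proof}

\begin{lem}\label{codim}
\begin{enumerate}
\item Under \eqref{H}, the set of $\rho$ with $\g_\rho\neq0$ has codimension at least $4$.
\item For $g\geq2$, every fiber of $c_1\cdots c_g\colon G^{2g}\to G$ is irreducible of dimension $(2g-1)d$, and projects onto the first factor $G^2$.
\item If $m\geq2$, the set of pairs $(b,a)$ such that neither $a$ nor $b$ is rss and $ba^{-1}b^{-1}a$ is irregular has codimension at least $4$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Such a $\rho$ lies in the centralizer $G'$ of a nonzero semisimple or nilpotent element of $\g$. There are finitely many conjugacy classes of such $G'$. Each contributes a set of codimension at least $(2g+n-1)\dim G/G'$. Finally $\dim G/G'\geq2$, and $\dim G/G'\geq4$ if $m\geq2$.

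(2) By the Frobenius formula, a fiber over $\mathbb F_q$ has $|G(\mathbb F_q)|^{2g-1}(1+O(\zeta_q-1))$ points, where $\zeta_q$ is the sum of $\theta(1)^{-2}$ over the irreducible characters $\theta$ of $G(\mathbb F_q)$. We have $\zeta_q\to1$ as $q\to\infty$ by \cite[Th.\,1.1]{LS}. Each component of a fiber has dimension at least $(2g-1)d$, so the Lang--Weil estimate gives the first claim over $\overline{\mathbb F}_q$. It follows over $\mc$ by constructibility. The second claim holds because every element of $G$ is a commutator \cite{Ree}.

(3) The pairs with $a$ irregular and $b$ not rss have codimension $4$. The regular classes $C$ that are not semisimple fill a set of codimension $1$. For such a class, $(b,a)\mapsto(a',a)=(ba^{-1}b^{-1},a)$ is a fibration $G\times C\to C^{-1}\times C$. So it suffices to show that $a'a$ is regular outside codimension $3$ in $C^{-1}\times C$.

Where $\g^a\cap\g^{a'}=0$, multiplication is a submersion and this is clear. Elsewhere $a$ and $a'$ lie in a subgroup $G'$ which is a proper Levi subgroup, or the Jacobson--Morozov parabolic subgroup of a nonzero nilpotent element. In both cases $\dim G/G'\geq3$; for $SL_3$ these parabolic subgroups are Borel subgroups. The fibers of $\pi|_{G'}$ have codimension $m$. So these pairs form a set of dimension at most
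\[ \dim G/G'+2(\dim G'-m)=2\dim C-\dim G/G'. \qedhere \]
\end{proof}

\section{Graph algebras over the big cell}\label{secBig}

\subsection{Structure of the fibers}
Let $\Ll^0$ be the restriction of $\Ll$ to the open set where $x_0\in G^0$. The next lemma is a variant of the quantum coadjoint action of \cite{DKP}.

\begin{lem}\label{deriv}
Every conjugation vector field on $X$ lifts to a derivation of $\Ll^0$ that kills the $\Gamma$-invariants. Consequently, conjugate points with $x_0\in G^0$ have isomorphic fibers, by an isomorphism that respects $\tau_1,\dots,\tau_n$.
\end{lem}

\begin{proof}
Let $E$ be $E_i$ or $F_iK_i$, so that $\Delta E=E\otimes K_i+1\otimes E$ and $\mu(E)\in\Ll^0$. Let $C$ be the span of the $E^{(j)}$ with $j<l$. In the smash product of $\Gamma$ and $\Ll$ we have $yh=h_{(1)}(y\cdot h_{(2)})$. Hence $C\Ll$ is an $\Ll$-bimodule, and it contains $[y,E^{(l)}]$ because $K_i^l=1$ in $\Gamma$. By \eqref{qmm}, $hy\mapsto\mu(h)y$ is a bimodule map $C\Ll\to\Ll^0$. Composing it with $[-,E^{(l)}]$ gives a derivation which equals $y\mapsto y\cdot E^{(l)}$ on $\Ll^u$. These derivations and their brackets give the first claim.

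As in \cite{BGo}, integrating them identifies the fibers along integral curves. The condition $x_0\in G^0$ defines a connected open subset of each orbit, so the second claim follows.
\end{proof}

The following is a fiberwise form of the Alekseev morphism \cite{Al}, \cite[\S3.5]{BFR}.

\begin{prop}\label{bigcell}
Let $\rho$ be in general position, with $x_0=\sigma(\chi)$. Then
\[ \Ll(\rho)\cong\End(H)\otimes U(\chi_1)\otimes\dots\otimes U(\chi_n), \]
where $H$ is a $U$-module of dimension $l^{gd}$, and $\sigma(\chi_i\cdots\chi_j)$ is conjugate to $x_i\cdots x_j$. Under this isomorphism, $\mu$ is the iterated coproduct.

The algebra $\Ll$ is Azumaya at every smooth point of $Y'$ with $x_0\in G^0$.
\end{prop}

\begin{proof}
Write $\Ll$ as a braided tensor product of two graph algebras $A$ and $B$, and $\rho=(\rho_A,\rho_B)$. The exchange relation is $y'y=y_{[2]}\,(y'\cdot\Phi^+(y_{[1]}))$ for $y\in A$ and $y'\in B$. Choose $\chi'$ with $\sigma(\chi')=x_0(\rho_B)$. By \eqref{qmm}, the formula
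\begin{equation}\label{theta}
\theta(yy')=y_{[2]}\otimes\mu_B\bigl(\Phi^+(y_{[1]})\bigr)\,y'
\end{equation}
defines an algebra morphism from the braided product of $A$ and $B(\rho_B)$ to their ordinary tensor product. The antipode provides an inverse.

For $f$ in the Frobenius center of $A$, the element $\theta(f)$ is $f$ composed with conjugation by $\chi'_+$. So $\Ll(\rho)\cong A(\rho_A')\otimes B(\rho_B)$, with $\rho_A'=(\chi'_+)^{-1}\rho_A\chi'_+$. By \eqref{sigma} we have $x_0(\rho_A')=\sigma(\chi\chi'^{-1})\in G^0$. Since $\mathfrak d(\varphi)=\mathfrak d_A(\varphi_{(1)})\mathfrak d_B(\varphi_{(2)})$, we get
\[ \theta\,\mathfrak d(\varphi)=\mathfrak d_A(\varphi_{(2)})\otimes\mu_B\bigl(\Phi^+(\varphi_{(1)})\Phi^-(\Sa\varphi_{(3)})\bigr)=(\mu_A\otimes\mu_B)\Delta\Phi(\varphi). \]
The first claims follow by induction, using (L5), \eqref{UL} and \eqref{sigma}. The last one follows from (U) and Lemma \ref{deriv}, since $\theta$ fixes the $\Gamma$-invariants of $A$ and $B$.
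\end{proof}

\subsection{Virtually free modules}
Call a finite-dimensional $U(\chi)$-module \emph{virtually free} if a nonzero multiple of it is free. By the tensor identity, this property is preserved by tensoring on either side with a $U(\chi')$-module, and so is projectivity. A virtually free $u$-module $V$ has $\dim V^u=l^{-d}\dim V$. Let $S_0^*$ and ${}^*S_0$ be the two duals of $S_0$. Then
\begin{equation}\label{dimHom}
\dim\Hom_U(S_0,S)=l^{-d}\dim S_0\dim S=l^{(g-1)d}\textstyle\prod_{i=0}^n\dim S_i
\end{equation}
whenever $S\otimes S_0^*$ or ${}^*S_0\otimes S$ is virtually free.

Let $\omega$ be a nonzero integral of $u$. In a projective $u$-module, the invariants form the image of $\omega$. In any continuous family of modules with the latter property, the dimension of the invariants is both upper and lower semicontinuous, hence locally constant.

For generic characters, the next lemma is the Clebsch--Gordan rule of \cite{DPRR}.

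\begin{lem}\label{pants}
Let $V$ and $V'$ be modules over $U(\chi)$ and $U(\chi')$. If $\sigma(\chi)$ and $\sigma(\chi')$ are rss and $\sigma(\chi\chi')$ is not central, then $V\otimes V'$ is virtually free.
\end{lem}

\begin{proof}
Put $\eta=\chi\chi'$, and let $C$ be the conjugacy class of $\sigma(\eta)$. By (U) we may take $V$ and $V'$ simple. They are projective, and so is $V\otimes V'$. It is therefore enough to show that $\dim\Hom_U(V\otimes V',M)=l^{-m}\dim M$ for every $U(\eta)$-module $M$.

By Lemma \ref{deriv} and \eqref{UL}, we can move $\sigma(\eta)$ to any point of $C\cap G^0$ and carry $M$ along continuously. For each $\eta$, the $\chi$ for which $\sigma(\chi)$ and $\sigma(\chi^{-1}\eta)$ are rss form a dense Zariski open set. So $\chi$, $V$ and $V'$ can be carried along too, ending at any such $\chi$. The dimension of the Hom space does not change, and neither do the dimensions of the $l^m$ weight spaces of $M$.

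First move to a position where $\sigma(\eta)\in B_-$ and $\chi_\pm\in T$. Then $\chi'_+\in T$. So $V$ is generated by a highest weight vector $v$, and $V'$ by a lowest weight vector $v'$. The weight vector $v\otimes v'$ generates $V\otimes V'$. By dimension, $V\otimes V'$ is then induced from a character of the Cartan subalgebra of $U(\eta)$. Hence the Hom space is a weight space of $M$.

It remains to see that all weight spaces of $M$ have the same dimension. We claim that $\Delta_i'$ does not vanish identically on $C$. Otherwise $\Delta_i|_C$ would be invariant under conjugation by $B_-$, hence constant. The tensor product of a lowest and a highest weight vector generates the $G$-module of endomorphisms of the representation defining $\Delta_i$. So $C$ would act on that representation by scalars, and would be central. This proves the claim.

By \S\ref{minors}, all $F_i$ are therefore invertible in $U(\eta)$ when $\sigma(\eta)$ is general in $C$. They permute the weight spaces transitively, because the simple roots generate $P/lP$.
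\end{proof}

\begin{lem}\label{handle}
Let $g\geq1$ and let $\rho$ be in general position. If $a_1$ or $b_1$ is rss and $c_1$ is not central, then every finite-dimensional $\Ll(\rho)$-module is virtually free as a $U(\chi)$-module.
\end{lem}

\begin{proof}
Let $A\subset\Ll(\rho)$ be a $u$-stable subalgebra with its own moment map $\iota\colon U\to A$. Put $\nu(h)=\mu(h_{(1)})\iota(\Sa h_{(2)})$. By \eqref{qmm}, $\nu(h)$ commutes with $A$. It follows that $\nu$ is an algebra morphism, and $\mu(h)=\nu(h_{(1)})\iota(h_{(2)})$. If $A$ is semisimple, every module is thus a direct sum of $U$-modules $V'\otimes V$, with $V$ a simple $A$-module.

Taking $A=\Ll_{1,0}(b_1,a_1)$ reduces the lemma to the case $(g,n)=(1,0)$. Now take $A=\Ll_{0,1}(x)$, where $x\in\{a_1,b_1\}$ is rss. By \eqref{sigma}, $V'$ lies over a conjugate of $c_1x^{-1}$, and this element is conjugate to $x^{-1}$. So Lemma \ref{pants} applies.
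\end{proof}

\section{Simple modules of the invariant algebra}\label{secSimple}

Suppose that $\g_\rho$ has no nonzero nilpotent element. Then it is the Lie algebra of a torus, and we conjugate $\rho$ so that $\g_\rho\subset\h$. Now $\rho$ lies in the Levi subgroup $Z_G(\g_\rho)$, whose big cell is contained in $G^0$. Conjugating inside this subgroup puts $\rho$ in general position. We keep this normalization throughout the section.

\begin{prop}\label{proj}
The $u$-module $\Ll(\rho)$ is projective.
\end{prop}

\begin{proof}
Identify $T_1G^*$ with $\g$ by $d\sigma$. Say that a $u$-module \emph{deforms along} $\xi\in\g$ if it lifts to a $U$-module, free over $\mc[t]/t^2$, on which $\Zz_0(U)$ acts through the tangent vector $\xi$.

Let $x=\sigma(\eta)$ be an entry of $\rho$, and let $\partial$ be a derivation of $U$ given by Lemma \ref{deriv} and \eqref{UL}. The formula $y\cdot h=\Sa(h_{(1)})\,y\,(h_{(2)}+t\,\partial h_{(2)})$ deforms the $u$-module $U(\eta)$. By \eqref{sigma}, the directions obtained in this way are those $\xi=\xi_+-\xi_-$ for which $\xi_+-\Ad_x\xi_-\in(1-\Ad_x)\g$. They form the subspace $(1-\Ad_x)\g=(\g^x)^\perp$.

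By (L1), the $u$-module $M=\Ll(\rho)$ is the tensor product of these modules. Directions add under tensor products. Hence $M$ deforms along every element of $\g_\rho^\perp\supset\mathfrak n_+\oplus\mathfrak n_-$.

Let $R_0=U/(K_\lambda^l-1:\lambda\in P)$. For the De Concini--Kac filtration, its graded ring is a skew polynomial ring over $\mc[P/lP]$. So $R_0$ has finite global dimension. The elements $E_\beta^l,F_\beta^l$ form a central regular sequence $t_1,\dots,t_{2N}$ in $R_0$. Put $R_j=R_0/(t_1,\dots,t_j)$, so that $R_{2N}=u$. We show by induction that $M$ has finite projective dimension over $R_j$, using the lifting argument of \cite{ADS}.

Put $t=t_j$. By the above, $M$ lifts to an $R_{j-1}/t^2$-module $M'$ with $M'/tM'=M\cong tM'$. Take an exact sequence $0\to\Omega\to F\to M\to0$ with $F$ free over $R_{j-1}$. The module $\Omega$ has no $t$-torsion and has finite projective dimension. So $\Omega/t\Omega$ has finite projective dimension over $R_j$. A lift $F\to M'$ induces a map $\Omega/t\Omega\to tM'$, which splits the inclusion $M\cong tF/t\Omega\subset\Omega/t\Omega$. This completes the induction. Since $u$ is self-injective, $M$ is projective.
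\end{proof}

\begin{proof}[Proof of Theorem \ref{thSimple}]
Put $A=\Ll(\rho)$ and $x_0=\sigma(\chi)$. By Prop.\,\ref{proj} there is $y\in\Ll$ such that $c=y\cdot\omega\in\Ll^u$ maps to $1\in A$. So $c$ is invertible near $\rho$. There $y'\mapsto c^{-1}((yy')\cdot\omega)$ is an $\Oo(X)$-linear projection onto the invariants, both in $\Ll$ and in its fibers. Hence the fiber of $\Ll^u$ at $\rho$ is $A^u$.

If $M$ is an $(A,U(\chi))$-bimodule, then $u$ acts on it by $v\cdot h=\mu(\Sa h_{(1)})\,v\,h_{(2)}$, and $M^u$ is the space of bimodule maps $A\to M$. Every $v\in M^u$ equals $(yv)\cdot\omega$, so the functor $M\mapsto M^u$ is exact. Thus $A$ is a projective bimodule, with endomorphism ring opposite to $A^u$. It follows that the simple $A^u$-modules are the nonzero spaces $M^u$ with $M$ a simple bimodule, each occurring once. The simple bimodules are the spaces $\Hom_\mc(S_0,S)$, with invariants $\Hom_U(S_0,S)$. This proves the first assertion.

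Now let $g\geq2$, and let $\mathcal F$ be the set of $\rho'$ with the same $x_0,\dots,x_n$ as $\rho$. It is irreducible by Lemma \ref{codim}(2). By \eqref{theta} and Prop.\,\ref{bigcell}, the restriction of $\Ll$ to $\mathcal F$ is $\mathcal A\otimes U(\chi_1)\otimes\dots\otimes U(\chi_n)$, with $\mathcal A$ Azumaya and the $\chi_i$ fixed. So $\mathcal E=\mathcal A\otimes S_1\otimes\dots\otimes S_n$ is a vector bundle of modules, whose fiber at $\rho$ is a multiple of $S$.

On the open subset of $\mathcal F$ where $c$ is invertible, the invariants of $\Hom_\mc(S_0,\mathcal E_{\rho'})$ form the image of $\omega$, so they have constant dimension. By Lemma \ref{codim}(2), a general $\rho'\in\mathcal F$ satisfies the hypotheses of Lemma \ref{handle}. Hence \eqref{dimHom} holds at $\rho$.
\end{proof}

\section{The Azumaya locus}\label{secAz}

\subsection{Peripherally smooth points}\label{secLocal}
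Assume $2g+n\geq2$, and let $z$ be peripherally smooth. After conjugation, $\rho$ is in general position, with $x_0=\sigma(\chi)$. Let $R_z$ be the completed local ring of $Y$ at $z$, and let $R$ be that of $Y'$ at the image of $z$. The ring $R$ is regular. The ring $R_z$ is a complete intersection, finite and free over $R$.

By Prop.\,\ref{bigcell} we have $\Ll\otimes_{\Oo(Y')}R=\End_R(\mathcal P)$, where $\mathcal P$ is a free $R$-module with closed fiber $S$. Invariants commute with flat base change. So $\Ll^u\otimes_{\Oo(Y')}R$ is the endomorphism ring of $\mathcal P$ over $U\otimes_{\Zz_0(U)}R$. By (U), the block of the latter algebra at $z$ is the matrix algebra of size $l^N$ over $R_z$. The corresponding summand of $\mathcal P$ is therefore $\mc^{l^N}\otimes M_z$, where $M_z$ is an $R_z$-module that is free over $R$. Thus $M_z$ is maximal Cohen--Macaulay, and
\begin{equation}\label{local}
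\Ll^u\otimes_{\Oo(Y)}R_z=\End_{R_z}(M_z).
\end{equation}
In particular $M_z$ has rank $p$.

\begin{prop}\label{criterion}
Let $z$ be peripherally smooth.
\begin{enumerate}
\item $M_z$ is free if and only if $\dim\Hom_U(S_0,S)=p$. In that case $z$ is Azumaya.
\item If $z$ is smooth, then $M_z$ is free.
\item Assume \eqref{H}. If $\Ll^u$ is Cohen--Macaulay at $z$, then $M_z$ is free.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\bar R$ and $\bar M$ be the reductions of $R_z$ and $M_z$ modulo the maximal ideal of $R$. Then $M_z$ is free if and only if $\bar M$ is free over $\bar R$. The ring $\bar R$ is Artinian Gorenstein, and $\dim\bar M=p\dim\bar R$. By considering the injective hull, we see that $\bar M$ is free if and only if its socle has dimension $p$. This socle is $\Hom_U(S_0,S)$. The last claim follows from \eqref{local}.

(2) Maximal Cohen--Macaulay modules over regular local rings are free.

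(3) We use a theorem of \v{C}esnavi\v{c}ius \cite[Th.\,2.3]{Ce}: a vector bundle on the punctured spectrum of a local complete intersection of dimension at least $4$ is free if the endomorphism module of its module of sections has depth at least $4$.

Peripheral smoothness is an open condition. So by Lemmas \ref{singY}(2) and \ref{codim}(1), the ring $R_z$ is regular in codimension at most $3$. If $M_z$ is not free, localize at a prime that is minimal in its non-free locus. This prime has height at least $4$, and \eqref{local} contradicts the theorem.
\end{proof}

\subsection{Peripheral smoothness is necessary}\label{secNec}

\begin{prop}\label{necessary}
Under \eqref{H}, every Azumaya point is peripherally smooth.
\end{prop}

\begin{proof}
Suppose that $(x_i,\tau_i)$ is singular, and choose $\Sigma$ through it as in Lemma \ref{singXG}. Its image $\Sigma'\subset G$ is irreducible of codimension $3$, and consists of irregular elements. Let $\mathcal Y$ be a component through $z$ of the preimage of $\Sigma$ in $Y$.

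The set $\Sigma$ has codimension $m+3$ in the smooth variety $G\times T/W$. Omitting the equations of index $i$ from the definition of $Y$ gives a space of pure dimension $\dim X+m$. Hence $\dim\mathcal Y\geq\dim X-3$, and the image $\mathcal X$ of $\mathcal Y$ in $X$ has codimension at most $3$.

The Azumaya locus is open, so we may replace $z$ by a general point of $\mathcal Y$. Since $\mathcal Y$ is $G$-stable, $\rho$ is then in general position. Choose simple modules $S_0,\dots,S_n$ with central characters $\tau_0,\dots,\tau_n$. We claim that \eqref{dimHom} holds.

If $n\geq1$, the elements $a_j,b_j$ and any $n$ of $x_0,\dots,x_n$ are free coordinates on $X$. So $\mathcal X$ is the whole irreducible set $\{x_i\in\Sigma'\}\cong\Sigma'\times G^{2g+n-1}$. There are four cases.
\begin{itemize}
\item If $g\geq1$ and $n\geq1$, then $(b_1,a_1)$ is general and Lemma \ref{handle} applies.
\item If $g=0$, choose two cyclically adjacent terms of $(x_0^{-1},x_1,\dots,x_n)$, neither of index $i$. They are rss. Their product is general if $n\geq3$. If $n=2$, it is conjugate to $x_i^{\pm1}$, which is not central because $\dim\Sigma'=d-3>0$. So Lemma \ref{pants} applies to two adjacent factors of $S\otimes S_0^*$ or of ${}^*S_0\otimes S$.
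\item If $g\geq2$ and $n=0$, Lemma \ref{codim}(2) shows that $\mathcal X$ contains a fiber of $x_0$. So $(b_1,a_1)$ is general, and Lemma \ref{handle} applies.
\item If $(g,n)=(1,0)$, then $m\geq2$. By Lemma \ref{codim}(3), $a_1$ or $b_1$ is rss. By Lemma \ref{codim}(1) we have $\g_\rho=0$, so $x_0$ is a submersion at $\rho$. As $d>3$, it follows that $x_0$ is not central. Again Lemma \ref{handle} applies.
\end{itemize}
This proves the claim. By (U) we have $\dim S_i<l^N$. So $\Hom_U(S_0,S)$ is a nonzero $\Ll^u$-module with central character $z$ and dimension less than $p$, and $z$ is not Azumaya.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thAz}]
The variety $Y$ is Cohen--Macaulay, so (i) implies (iii) by Prop.\,\ref{necessary}. By Prop.\,\ref{criterion}, (iii) implies (ii), and (ii) implies (i). The remaining assertions follow from Prop.\,\ref{criterion}(2) and Lemma \ref{singY}.
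\end{proof}

\subsection{Local systems over which all points are Azumaya}\label{secFully}
We need a resolution of $\Ll$ that is compatible with the action of $u$. We obtain it from a resolution of the counit of $\Oo$ by free Yetter--Drinfeld modules, a notion due to Bichon \cite{Bi}.

\begin{lem}\label{resol}
For $l$ larger than a bound depending only on $\g$, the $\Ll$-bimodule $\Ll$ has a finite $u$-equivariant resolution by equivariant direct summands of bimodules $\Ll\otimes V\otimes\Ll$, with $V$ a finite-dimensional $u$-module.
\end{lem}

\begin{proof}
We use three known facts.
\begin{enumerate}
\item[(a)] For a coquasitriangular Hopf algebra, Yetter--Drinfeld modules are the same as modules over its transmutation $\Ll_{0,1}$ in the category of comodules \cite[\S7.4]{Ma}. This equivalence preserves underlying comodules, hence also objects that are free on a comodule.
\item[(b)] The functor $\Oo\otimes-$ is an equivalence from Yetter--Drinfeld modules to $\Oo$-bimodules in the category of $\Oo$-bicomodules \cite{Sch}. It sends the trivial object to $\Oo$, and the free object on $V$ to $\Oo\otimes V\otimes\Oo$.
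\item[(c)] The module algebra $\Ll$ is a twist of $\Oo^{\otimes(2g+n)}$ \cite[\S\S3--4]{BFR3}. In particular it is the image of $\Oo^{\otimes(2g+n)}$ under an exact monoidal functor from $\Oo^{\otimes(2g+n)}$-bicomodules to $u$-modules.
\end{enumerate}
By (b) and (c), it suffices to find a finite resolution of the trivial Yetter--Drinfeld module by summands of objects that are free on finite-dimensional comodules.

We first do this for generic $q$, where $A=\Ll_{0,1}$ is Noetherian \cite{BFR3}. Let $A'$ be its localization at the $K_{-2\varpi_i}$. By the Joseph--Letzter decomposition (see \cite[\S5.2]{BFR}), $U_q$ is free over $A'$ and has $A'$ as a bimodule summand. So $A'$ has finite global dimension. The trivial $A$-module extends to $A'$, so it has finite flat dimension, and hence finite projective dimension, over $A$.

Resolve it by equivariant modules that are free on finite-dimensional comodules. A high syzygy is projective over $A$. Since comodules are semisimple, it is an equivariant summand of such a free module. By (a) we obtain the required resolution for generic $q$.

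The differentials, and the idempotent defining the last term, are given by finitely many coefficients. So the complex is defined over the integral form of $\Oo_q$ after inverting a polynomial in the parameter. This integral form is finitely generated. The proof that $\Oo_q$ is Noetherian \cite[I.8]{BG2} uses finitely many generators and relations, so it applies to the integral form after inverting another polynomial. The homology of the augmented complex is then finitely generated and torsion, and it vanishes after inverting a third polynomial.

We now have a bounded exact complex of modules that are flat over the ground ring. It stays exact at every value of the parameter that is not a root of these three polynomials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thFully}]
Condition (i) says that all points of $Y$ over $\rho$ are Azumaya. Under (ii) these points are peripherally smooth, hence Azumaya by Th.\,\ref{thAz}.

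Conversely, assume (i), with $l>N$ and $l$ as in Lemma \ref{resol}. We may take $\rho$ in general position. By Prop.\,\ref{necessary}, $X_G$ is smooth at all points over $x_i$. For any root $\alpha$, the $l$-th root $t$ in Lemma \ref{singXG} can be chosen with $\alpha(t)\neq1$, by multiplying it by $\alpha^\vee(\e)$ if necessary. So each $x_i$ is regular.

Let $\hat\Ll$ be the completion of $\Ll$ at $\rho$, and put $\mathcal B=\hat\Ll\otimes_{\Zz_0(U)}U^{\rm op}$. The formula $vh=\mu(h_{(1)})(v\cdot h_{(2)})$ identifies $u$-equivariant $\hat\Ll$-modules with $\mathcal B$-modules. By \S\ref{secLocal}, $\mathcal B$ is a product of matrix algebras over the rings $R_z$, where $z$ runs over the points above $\rho$. Under Morita equivalence, $\hat\Ll$ corresponds to the modules $\Hom_R(M_z,R)$. These are free, by Prop.\,\ref{criterion} and because $R_z$ is Gorenstein. So $\hat\Ll$ is a projective $\mathcal B$-module. By duality, so is $\hat\Ll\otimes V$ for every finite-dimensional $u$-module $V$.

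Let $M$ be a simple $\mathcal B$-module. The resolution of Lemma \ref{resol} splits as a complex of right $\Ll$-modules. Applying $-\otimes_\Ll M$ and completing at $\rho$ therefore gives a finite resolution of $M$ by summands of modules $\hat\Ll\otimes V\otimes M$. So $M$ has finite projective dimension. Hence every $R_z$ is regular.

An element of $T$ has $l^m$ roots of order $l$, of which at most $l^{m-1}$ lie in the kernel of a given root of $G$. As $l>N$, we can choose $z$ over $\rho$ with all $\tau_i$ regular. Lemma \ref{singY}(3) now shows that $\g_\rho$ has no nonzero nilpotent element.
\end{proof}

For $\mathfrak{sl}_2$, the required Yetter--Drinfeld resolution exists for every $q$ by \cite{Bi}. So one can take $l_0=3$ in that case.

\subsection{Singular Azumaya points and Verlinde numbers}
Let $\g=\mathfrak{sl}_2$, $g=0$ and $n\geq3$. Choose $\chi_1,\dots,\chi_n$ with $\chi_i(K_\varpi^l)=1$, $\chi_i(E^l)=0$ and $\chi_i(F^l)\neq0$, such that $\chi_0=\chi_1\cdots\chi_n$ also satisfies $\chi_0(F^l)\neq0$. The elements $x_i=\sigma(\chi_i)$ are nontrivial commuting unipotent elements, and they define a point $\rho$.

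For $\lambda_i\in\{0,2,\dots,l-3\}$, let $S_i$ be the $l$-dimensional $U(\chi_i)$-module of highest weight $\e^{\lambda_i}$. These modules define a point $z$ over $\rho$, where $\tau_i$ has eigenvalues $\e^{\pm(\lambda_i+1)}$. It is peripherally smooth, and it is singular by Lemma \ref{singY}(3). Let $\mathcal N$ be the multiplicity of $\lambda_0$ in the fusion product of $\lambda_1,\dots,\lambda_n$ at level $l-2$.

\begin{prop}\label{verlinde}
We have $\dim\Hom_U(S_0,S)=p+2^{n-2}\mathcal N$. So $z$ is Azumaya if and only if $\mathcal N=0$.
\end{prop}

\begin{proof}
For $0\leq\lambda\leq l-2$, let $J_\lambda$ be the restriction to $u(\mathfrak b_+)$ of the simple $u$-module of dimension $\lambda+1$. These modules are indecomposable, non-projective and pairwise non-isomorphic. Modulo projective summands they multiply by the fusion rules. In particular $J_{l-2}\otimes J_\lambda\equiv J_{l-2-\lambda}$.

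The formula $EF^jv=[j][\lambda_i+1-j]F^{j-1}v$ shows that $S_i$ restricts to $J_{\lambda_i}\oplus J_{l-2-\lambda_i}$. Since the $\lambda_i$ are even and $l-2$ is odd, $J_{\lambda_0}$ occurs $2^{n-1}\mathcal N$ times as a summand of $S$.

The block of $S_0$ in $U(\chi_0)$ is a matrix algebra over $\mc[t]/t^2$. So the part of $S$ in this block is a sum of $r$ indecomposable projective modules and $r'$ copies of $S_0$, with $2r+r'=2p$. The other non-semisimple blocks have the same form. Projective $U(\chi_0)$-modules are projective over $u(\mathfrak b_+)$, so $r'=2^{n-1}\mathcal N$. The dimension we want is $r+r'=p+r'/2$.
\end{proof}

For example, let $l\geq5$ and $\lambda_1=\dots=\lambda_n=0$. Then $z$ is Azumaya for $\lambda_0=2$, and not for $\lambda_0=0$. So the Azumaya locus lies strictly between the smooth locus and the peripherally smooth locus.

\section{Maximal orders}\label{secMax}

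The two propositions of this section prove Theorem \ref{thMax}.

\begin{prop}
The algebras $\Ll$ and $\Ll^u$ are maximal orders.
\end{prop}

\begin{proof}
Over $\Oo(X)$, the module $\Ll$ is free and $\Ll^u$ is the kernel of a map of free modules. So both are reflexive. Their centers are normal, so it suffices to prove maximality at each height one prime $\mathfrak p$ of the center \cite[\S11]{Re}. This is automatic at Azumaya primes.

If $2g+n\geq2$, then $\Ll^u$ is Azumaya at all smooth points, by Lemma \ref{singY}(1) and Prop.\,\ref{criterion}. Hence it is Azumaya in codimension one. If $(g,n)=(0,1)$, then $\Ll^u=\Oo(X_G)$ is commutative and normal \cite[\S6]{BFR}. This settles $\Ll^u$.

For $\Ll$, Prop.\,\ref{bigcell} leaves only the divisors on which $x_0\notin G^0$. Conjugacy classes are transverse to the cells $B_+wB_-$, because $\mathfrak b_++\Ad_x\mathfrak b_-+(1-\Ad_x)\g=\g$. The map $x_0\colon Y'\to G$ is equivariant. So in the smooth locus of $Y'$, the preimage of $B_+wB_-$ has codimension $\ell(w)$. Hence $x_0$ lies in some $B_+s_iB_-$ at a general point of our divisor.

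Put $y=\mathfrak d(\delta_i)$, $y'=\mathfrak d(\delta_i')$ and $F=F_i$. By \S\ref{minors}, $y^l$ and $y'^{\,l}$ are central, with $y^l\in\mathfrak p$ and $y'^{\,l}\notin\mathfrak p$. By \eqref{qmm}, the element $y=\mu(K_{-2\varpi_i})$ is normal.

The operators $K_\lambda$ and $F^{(j)}$ extend to $A=\Ll[y'^{\,-l}]$. Let $B$ be the subalgebra of elements killed by all $F^{(j)}$ with $j\geq1$. It contains $y'^{\,\pm1}$. The element $t=yy'^{\,-1}$ satisfies $t\cdot F=1$ and $t\cdot F^{(j)}=0$ for $j\geq2$. By the coproduct formula, $t^r\cdot F^{(r)}$ is a nonzero scalar and $t^r\cdot F^{(j)}=0$ for $j>r$.

If $v\in A$ is nonzero and $r$ is maximal with $v\cdot F^{(r)}\neq0$, then $v\cdot F^{(r)}\in B$. Induction on $r$ gives $A=\bigoplus_{r\geq0}t^rB$. Therefore $A/yA=A/tA\cong B$ is a domain.

It follows that $\Ll_{\mathfrak p}/y\Ll_{\mathfrak p}$ is an Artinian domain, hence a division ring. The normal element $y$ lies in the radical of $\Ll_{\mathfrak p}$, so it generates the radical. Every nonzero element of the skew field of fractions is then a unit of $\Ll_{\mathfrak p}$ times a power of $y$. A strictly larger ring would contain $y^{-l}$, which is not integral over the center. So $\Ll_{\mathfrak p}$ is a maximal order.
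\end{proof}

\begin{prop}
The $\Oo(X)$-module $\Ll^u$ is projective if and only if \eqref{H} fails.
\end{prop}

\begin{proof}
By (L1) this module depends only on $2g+n$, so we may take $g=0$. If \eqref{H} fails, then $\Ll^u$ is commutative. It equals $\Oo(X_G)$ or $\Oo(Y)$, and is free.

Assume \eqref{H}. Fix a simple root $\alpha$, and put $T'=(\ker\alpha)^\circ$. Define $\chi_i$ by $(\chi_i)_+=s_in_i$ and $(\chi_i)_-=s_i^{-1}$, where $s_i$ is general in $T'$ and $n_i$ is general in the root subgroup of $\alpha$. The elements $x_i=\sigma(\chi_i)$ and their product $x_0$ are regular. So all points over $\rho=(x_1,\dots,x_n)$ are peripherally smooth.

Let $S_i$ be a $U(\chi_i)$-module induced from a highest weight vector $v$ with $K_\alpha v=v$. It has dimension $l^N$, so it is simple by (U). As $T'$ fixes $\chi_i$, this module is graded by the characters of $T'$. The component containing $v$ has basis $F_\alpha^jv$ with $0\leq j<l$, and $E_\alpha F_\alpha v=0$. So $\mc v$ is a trivial direct summand of $S_i$ for the Hopf subalgebra generated by $E_\alpha$ and $K_\alpha^{\pm1}$.

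Hence $S=S_1\otimes\dots\otimes S_n$ is not free over $\mc[E_\alpha]/E_\alpha^l$, and so it is not projective over $U(\chi_1\cdots\chi_n)$. Therefore $M_z$ is not free for some $z$ over $\rho$. By Prop.\,\ref{criterion}(3), $\Ll^u$ is not Cohen--Macaulay, so it is not projective over $\Oo(X)$.
\end{proof}

\end{document}
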